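\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bone}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PQ}{\textsc{Pack-Quad}}

\title{Tight Approximability of Binary Quadratic Programming\\ in Terms of the cp-Rank}
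\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximizing a completely positive quadratic function of binary variables under a fixed number of quadratic packing constraints admits a PTAS when all cp-ranks are constant. This was shown by Elbassioni and Nguyen, who asked for inapproximability bounds in terms of the cp-rank. We determine the exponent with which the best approximation ratio grows.

In the first part of the paper, we use low-degree polynomials to turn a Boolean formula into a completely positive matrix of small cp-rank. In the second part, we give a randomized polynomial-time $O(r^{1/3})$-approximation algorithm, where $r$ is the cp-rank of the objective. The algorithm needs no factorization of the matrix, and the constraints may have any rank. Under the randomized Exponential Time Hypothesis, the ratio $r^{1/3-\epsilon}$ is impossible for every $\epsilon>0$, even with one constraint. For positive semidefinite objectives of rank $r$, we prove that the optimal exponent is $1/2$ instead. As an application, the ratio for maximizing the Euclidean norm of $r$ nonnegative criteria over bipartite matchings improves from the $\sqrt r$ of Berstein and Onn to $O(r^{1/6})$, and this exponent is optimal as well.
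\end{abstract}

\section{Introduction}

Low rank is one of the main sources of tractability in binary quadratic programming. If $Q=UU^T$ and $U$ has $r$ columns, then $x^TQx$ is the squared length of the sum of those rows of $U$ that are selected by $x\in\{0,1\}^n$. A problem in $n$ variables thus becomes a geometric problem in $\RR^r$. The matrix $Q$ is \emph{completely positive} if $U$ can be chosen nonnegative, and the least number of columns of such a $U$ is the \emph{cp-rank} of $Q$. These matrices arise whenever nonnegative loads or utilities are combined by a sum of squares, as in power allocation \cite{CEK14}, gas transport \cite{KPRS22} and multi-criteria matching \cite{BO08}.

For constant $r$, such problems are well understood. In particular, Elbassioni and Nguyen \cite{EN14} gave a polynomial-time approximation scheme (PTAS) for the problem \PQ\ of maximizing $x^TQx+u^Tx$ subject to a fixed number of constraints $x^TQ_ix\le C_i^2$, when all cp-ranks are constant. The rank appears in the exponent of their running time. At the end of their paper, they ask for inapproximability bounds in terms of the cp-rank.

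In this paper we determine what polynomial time can achieve for \PQ\ when the rank grows. The answer depends on the objective only. The best ratio is $r^{1/3}$ in terms of its cp-rank and $r^{1/2}$ in terms of its ordinary rank, in both cases up to a factor $r^\epsilon$. Our lower bounds assume the \emph{randomized Exponential Time Hypothesis} (rETH). By the sparsification lemma \cite{IPZ01}, it implies that no bounded-error randomized algorithm decides the satisfiability of 3-CNF formulas with $M$ clauses in time $2^{o(M)}$.

\subsection{Our Contribution.}

We prove the following results.
\begin{itemize}
\item If the objective has cp-rank $r$, then \PQ\ has an $O(r^{1/3})$-approximation algorithm (Theorem~\ref{thm:cp}). The algorithm reads only $Q$; a nonnegative factorization appears in the analysis alone. Matching or multiple-choice constraints may be added. If the objective is positive semidefinite of rank $r$, the ratio is $O(r^{1/2})$ (Theorem~\ref{thm:psd}).
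\item Under rETH, both exponents are optimal (Theorem~\ref{thm:hard}). This holds with a single quadratic constraint of cp-rank at most $r$, and also with multiple-choice constraints only.
\item For Euclidean norm maximization over bipartite matchings with $r$ nonnegative criteria, the optimal exponent is $1/6$ (Theorem~\ref{thm:match}).
\item Under rETH, minimizing a completely positive quadratic function subject to one covering constraint of cp-rank $r$ cannot be approximated within $r^{1/3-\epsilon}$ (Theorem~\ref{thm:cover}).
\end{itemize}

\subsection{Previous Work.}

Allemand et al.\ \cite{AFLS01} solved the unconstrained problem exactly for positive semidefinite matrices of fixed rank. Chau et al.\ \cite{CEK14} gave a PTAS for a linear objective and one constraint of cp-rank two, which \cite{EN14} extended as described above. Klimm et al.\ \cite{KPRS22} treated linear objectives under a fixed number of convex quadratic packing constraints of unbounded rank. They proved APX-hardness and obtained constant ratios. Hence, in the packing problem, a ratio growing with the rank must be caused by the objective. We build on their convex relaxation.

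For convex quadratic objectives, the general bounds known to us are nearly linear in $r$. Berstein and Onn \cite{BO08} maximize the Euclidean norm of $r$ nonnegative criteria over bipartite matchings within $\sqrt r$, which is a ratio of $r$ for the squared norm. For convex bodies given by an oracle, the best ratio for the norm is $\Theta(\sqrt{r/\log r})$ \cite{BGK01}. Using the input vectors as candidate directions gives better bounds for sparse PCA \cite{CPR16} and for $2\to q$ norms \cite{HT26}, and our short proof of Theorem~\ref{thm:psd} adapts this idea. Theorem~\ref{thm:cp} uses lifted variables in the manner of Lov\'asz and Schrijver \cite{LS91}. It balances three kinds of solutions, as does the dense subgraph algorithm of Feige et al.\ \cite{FKP01}.

Reductions of subexponential size were used for free games by Aaronson et al.\ \cite{AIM14}. Dinur and Manurangsi \cite{DM18} combined them with agreement tests to get nearly optimal hardness for 2-CSPs in terms of the number of variables. Our Lemma~\ref{lem:alg} consists of standard tools from short PCPs, namely routing \cite{PS94} and testing that a polynomial vanishes on a grid \cite{BS08}. Lemma~\ref{lem:agree} follows the consistency-graph argument of Raz and Safra \cite{RS97}. Soundness inversely linear in the field size, which we need there, was proved for the cube versus cube test by Minzer and Zheng \cite{MZ23}; we give a direct proof for our sparse family of hyperplanes. The step that produces the exact dependence on the rank is Lemma~\ref{lem:sample}. Its subsampling argument is a form of Maurey's empirical method, as used for example in \cite{RV08}. We know of no earlier lower bound for \PQ\ that is polynomial in the rank.

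\section{Completely Positive Matrices from Low-Degree Polynomials}\label{sec:construction}

Consider a finite set $N$ of \emph{items}, divided into disjoint \emph{groups} $N_1,\ldots,N_k$, with a vector $a_e$ for each $e\in N$. For $S\subseteq N$ we write
\[
a(S):=\sum_{e\in S}a_e,\qquad \load(S):=\sum_{v=1}^k|S\cap N_v|^2 .
\]
A \emph{transversal} is a set with at most one item from each group. The notation $\|\cdot\|$ stands for the Euclidean norm, and $[k]:=\{1,\ldots,k\}$. This section is devoted to the following theorem.

\begin{theorem}\label{thm:construction}
Fix $0<\epsilon<1$. There is a randomized algorithm that, given a 3-CNF formula $\varphi$ with $M$ clauses, runs in time $2^{o(M)}$ and outputs an integer $q=M^{\Theta(1)}$, a set of items divided into $q^2$ groups, and vectors $a_e\in\{0,1\}^{q^3}$. With probability $1-o(1)$, the following hold.
\begin{itemize}
\item[(i)] If $\varphi$ is satisfiable, then some transversal $\sigma$ has $\|a(\sigma)\|^2\ge q^4/4$.
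\item[(ii)] If $\varphi$ is unsatisfiable, then every set $S$ with $\load(S)\le q^3$ has $\|a(S)\|^2\le q^{1+\epsilon}\load(S)$.
\end{itemize}
\end{theorem}

The Gram matrix of the vectors has cp-rank at most $q^3$, and the gap for sets of load at most $q^2$ is almost $q$. This is where the exponent $1/3$ comes from.

In the construction, a group is a hyperplane over a field with $q$ elements, and an item is a polynomial map on that hyperplane. The vector of an item records hashed values of the map at those of $q^2$ random points that lie on the hyperplane. Two hyperplanes share one such point on average. For a satisfiable formula, all items of a transversal can agree at the shared points. For an unsatisfiable one, only about a $1/q$ fraction of the pairs can agree.

We use the following standard facts. Degrees are total degrees.

\begin{fact}[Chernoff bounds, see \cite{MU05}]\label{fact:chernoff}
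Let $Z$ be a sum of independent $0/1$ random variables, with $\EE Z=\mu$. Then $\Pr[Z\notin[\mu/2,2\mu]]\le2e^{-\mu/8}$, and $\Pr[Z\ge\lambda]\le2^{-\lambda}$ for all $\lambda\ge6\mu$.
\end{fact}

\begin{fact}\label{fact:poly}
A nonzero polynomial of degree at most $d<q$ on an affine space over $\FF_q$ vanishes on at most a $d/q$ fraction of the points. If it vanishes on several distinct affine hyperplanes, then it is divisible by the product of their defining affine forms.
\end{fact}

\begin{fact}[Bene\v s \cite{Ben65}]\label{fact:benes}
Let $b_1,\ldots,b_\ell$ be a basis of an $\FF_2$-vector space $\Gamma$. Every permutation of $\Gamma$ is a composition $\pi_1\circ\cdots\circ\pi_{2\ell-1}$ of permutations of the form $\pi_t(z)=z+c_t(z)b_{i_t}$, with $c_t:\Gamma\to\{0,1\}$ and $i_t\in[\ell]$. They can be found in time polynomial in $|\Gamma|$.
\end{fact}

Let $h$ be the least power of two with $h^{12}\ge4M$, and put
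\[
q:=h^{\lceil12/\epsilon\rceil},\qquad d:=48h,\qquad \FF:=\FF_q .
\]
Then $h=\Theta(M^{1/12})$ and $h^{12}\le q^\epsilon$. We assume that $M$ is large, so that $4d<q$. Fix a matrix $A\in\FF^{12\times12}$ with no eigenvalue in $\FF$, such as the companion matrix of an irreducible polynomial. In particular, $A$ is invertible.

\subsection{From Formulas to Polynomial Identities}

A map into $\FF^s$ has \emph{degree at most $d$} if each component is a polynomial of degree at most $d$.

\begin{lemma}\label{lem:alg}
In polynomial time one can construct $s=O(\log h)$ and a system of $O(\log h)$ equations
\begin{equation}\label{eq:system}
\Phi\bigl(z,F(z),F(Az+b)\bigr)=0
\end{equation}
in an unknown map $F:\FF^{12}\to\FF^s$ of degree at most $d$. Each equation is given by a polynomial $\Phi$ and a vector $b\in\FF^{12}$. For every such $F$, the left-hand sides have degree at most $4d$ in $z$. The formula $\varphi$ is satisfiable if and only if some such $F$ makes all of them vanish identically.
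\end{lemma}

\begin{proof}
The grid $\Gamma:=\FF_h^{12}\subseteq\FF^{12}$ is an $\FF_2$-vector space of dimension $\ell=12\log_2h$. Fix a basis $b_1,\ldots,b_\ell$. Give each clause its own coset $\{z,z+b_1,z+b_2,z+b_1+b_2\}$, and place its three literals on the first three points. Let $\chi$ be the indicator function of the base points $z$. At a base point, let $\nu_0(z),\nu_1(z),\nu_2(z)\in\{0,1\}$ be the values of the variables that make the three literals true; elsewhere let them be zero.

Let $\pi$ be a permutation of $\Gamma$ that runs cyclically through the occurrences of each variable and fixes all other points. Decompose it by Fact~\ref{fact:benes} into $L=2\ell-1$ factors. Consider the following conditions on functions $P_0,\ldots,P_L:\Gamma\to\FF$, for all $z\in\Gamma$:
\begin{align*}
P_t(z)-P_{t-1}(z)-c_t(z)\bigl(P_{t-1}(z+b_{i_t})-P_{t-1}(z)\bigr)&=0\qquad(t\in[L]),\\
P_L(z)-P_0(z)&=0,\\
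\chi(z)\bigl(P_0(z)-\nu_0(z)\bigr)\bigl(P_0(z+b_1)-\nu_1(z)\bigr)\bigl(P_0(z+b_2)-\nu_2(z)\bigr)&=0.
\end{align*}
The first line says that $P_t=P_{t-1}\circ\pi_t$. Given this, the second says that $P_0$ is constant on the occurrences of each variable. A satisfying assignment therefore gives a solution. Conversely, a solution gives a satisfying assignment, in which a variable is true when its value is $1$.

Extend all these functions to polynomials of degree less than $h$ in each variable. The left-hand sides then have degree at most $4\cdot12h=d$. By division with remainder, a polynomial $G$ of degree at most $d$ that vanishes on $\Gamma$ satisfies
\[
G(z)=\sum_{i=1}^{12}(z_i^h-z_i)G_i(z)
\]
for some $G_i$ of degree at most $d$. Conversely, this identity forces $G$ to vanish on $\Gamma$, whatever the degrees are. Replace each condition by such an identity, with twelve new unknowns $G_i$.

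Finally, for each translate $P(z+b)$ that occurs, introduce unknowns $P',P''$ and the equations $P''(z)=P(Az+b)$ and $P''(z)=P'(Az)$. Since $A$ is invertible, they force $P'(z)=P(z+b)$, and we substitute $P'(z)$ for the translate. Let $F$ collect all unknowns. Every equation now has the form \eqref{eq:system}, where we take $b=0$ if $F(Az+b)$ does not occur. Each term is a product of at most four polynomials of degree at most $d$.
\end{proof}

\subsection{Items and Their Agreement}

For each $v\in[q^2]$, choose $(\alpha_v,\beta_v)\in\FF^{12}\times\FF$ uniformly and independently. For $b\in\FF^{12}$, define
\[
H_v:=\{z:\alpha_v^Tz=\beta_v\},\qquad H_v^b:=\{z\in H_v:Az+b\in H_v\}.
\]
Thus $H_v^b$ is the set of points at which \eqref{eq:system} can be checked from the restriction of $F$ to $H_v$.

\begin{lemma}\label{lem:planes}
With probability $1-o(1)$, the following hold.
\begin{itemize}
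\item[(H1)] Any four of the vectors $\alpha_v$ are linearly independent.
\item[(H2)] Every point of $\FF^{12}$ lies on at least $q/2$ and at most $2q$ of the $H_v$.
\item[(H3)] For every $b$ and every nonzero polynomial $G$ of degree at most $4d$, there are at most $30dq$ indices $v$ such that $G$ vanishes on $H_v^b$.
\end{itemize}
\end{lemma}

\begin{proof}
Four random vectors are dependent with probability at most $2q^{-9}$, and there are fewer than $q^8$ quadruples. This gives (H1). A point lies on $H_v$ with probability $1/q$, so (H2) fails with probability at most $2q^{12}e^{-q/8}$.

For (H3), fix $b$ and $G$. Call $v$ \emph{bad} if $\alpha_v\ne0$ and $G$ vanishes on $H_v^b$. If $\alpha_v\neq0$, then $\alpha_v$ and $A^T\alpha_v$ are independent by the choice of $A$, and so $|H_v^b|=q^{10}$. The map $z\mapsto Az+b$ has exactly one fixed point, and every other point lies in $H_v^b$ with probability $q^{-2}$. As $G$ has at most $4dq^{11}$ zeros, Markov's inequality gives
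\[
\Pr[v\text{ is bad}]\le\frac{4dq^9}{q^{10}-1}\le\frac{5d}q .
\]
By Fact~\ref{fact:chernoff}, there are at least $30dq$ bad indices with probability at most $2^{-30dq}\le2^{-h^{13}}$. The number of pairs $(b,G)$ is at most $q^{12+(4d+1)^{12}}=2^{O(h^{12}\log h)}$. A union bound, together with (H1), proves (H3).
\end{proof}

Fix hyperplanes satisfying (H1)--(H3). The group $N_v$ consists of all pairs $(v,f)$, where $f:H_v\to\FF^s$ has degree at most $d$ and, for every equation $(\Phi,b)$ of the system,
\[
\Phi\bigl(z,f(z),f(Az+b)\bigr)=0\qquad\text{for all }z\in H_v^b .
\]
Let $n$ be the number of items, and put
\begin{equation}\label{eq:B}
B:=\bigl(s(d+1)^{11}+3\bigr)\log_2q=O(h^{11}\log^2h).
\end{equation}
Then $n+1\le2^B$, $q^2\le2^B$ and $d\le B$. All items can be listed in time $2^{O(B)}=2^{o(M)}$.

Two items $(v,f)$ and $(v',f')$ with $v\ne v'$ \emph{agree} if $f=f'$ on all of $H_v\cap H_{v'}$.

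\begin{lemma}\label{lem:agree}
If $\varphi$ is unsatisfiable, then every transversal $\sigma$ contains at most $63dq|\sigma|$ ordered pairs of agreeing items.
\end{lemma}

\begin{proof}
Join two items of $\sigma$ by an edge when they agree. We establish two properties of this graph and then count its edges.

\emph{Two distinct nonadjacent vertices have at most $d$ common neighbors.} Let the vertices be $(v,f)$ and $(v',f')$. Some component of $f-f'$ is a nonzero polynomial of degree at most $d$ on $H_v\cap H_{v'}$. For each common neighbor $(v'',f'')$, it vanishes on $H_v\cap H_{v'}\cap H_{v''}$. By (H1), these are distinct hyperplanes of $H_v\cap H_{v'}$, and Fact~\ref{fact:poly} allows at most $d$ of them.

\emph{Every clique has at most $30dq$ vertices.} After renumbering, let the clique consist of $(1,f_1),\ldots,(j,f_j)$, and write $\ell_i(z):=\alpha_i^Tz-\beta_i$. We construct a map $F$ of degree at most $d$ on $\FF^{12}$ that extends all the $f_i$, starting from $F=0$. Suppose that $F$ extends $f_1,\ldots,f_{i-1}$. Then $f_i-F$ vanishes on $H_1\cap H_i,\ldots,H_{i-1}\cap H_i$, which are distinct hyperplanes of $H_i$ by (H1). Hence $f_i-F=\ell_1\cdots\ell_{i-1}\,g$ on $H_i$, where $g$ is zero or has degree at most $d-i+1$. Extend $g$ to $\FF^{12}$ without increasing its degree. Then $F+\ell_1\cdots\ell_{i-1}\,g$ extends $f_1,\ldots,f_i$.

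Since $\varphi$ is unsatisfiable, the final map $F$ violates an equation $(\Phi,b)$. Its left-hand side is a nonzero polynomial of degree at most $4d$. By the definition of an item, this polynomial vanishes on $H_1^b,\ldots,H_j^b$. Now (H3) gives $j\le30dq$.

\emph{Counting.} Consider a vertex $e$ of degree $\Delta_e>60dq$. Call a neighbor of $e$ \emph{central} if it is adjacent to at least $2\Delta_e/3$ neighbors of $e$. Two central vertices have at least $\Delta_e/3>d$ common neighbors, so the central vertices form a clique. Therefore more than $\Delta_e/2$ neighbors are not central. Each of these is nonadjacent to at least $\Delta_e/3-1\ge\Delta_e/4$ other neighbors. So $e$ is a common neighbor of at least $\Delta_e^2/8$ ordered nonadjacent pairs.

Summing over all such $e$ gives $\sum\Delta_e^2\le8d|\sigma|^2$. By the Cauchy--Schwarz inequality and $|\sigma|\le q^2$, their degrees sum to at most $\sqrt{8d}\,|\sigma|^{3/2}\le3dq|\sigma|$. The remaining degrees sum to at most $60dq|\sigma|$.
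\end{proof}

\subsection{Reducing the Rank by Sampling}

A \emph{probe} is a pair $(z,\gamma)\in\FF^{12}\times\FF^s$. An item $(v,f)$ \emph{answers} the probe if $z\in H_v$, and its answer is then $\gamma^Tf(z)\in\FF$. Two distinct items \emph{collide} on a probe if both answer it and their answers are equal.

For a transversal $\sigma$, let $\mu(\sigma)$ be the expected number of ordered pairs in $\sigma$ that collide on a uniformly random probe. Two items of $\sigma$ both answer with probability $q^{-2}$. If they do not agree, then by Fact~\ref{fact:poly} their answers are equal with conditional probability at most $(d+1)/q$. For unsatisfiable $\varphi$, Lemma~\ref{lem:agree} thus gives
\begin{equation}\label{eq:mu}
\mu(\sigma)\le\frac1{q^2}\Bigl(63dq|\sigma|+\frac{d+1}q|\sigma|^2\Bigr)\le\frac{65d|\sigma|}q .
\end{equation}

Draw $q^2$ probes independently and uniformly. The vector $a_e$ has coordinates indexed by $[q^2]\times\FF$. Its coordinate $(t,w)$ is $1$ if $e$ gives the answer $w$ to the $t$th probe, and $0$ otherwise.

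We need to control all transversals at once. A direct union bound fails, because there may be $2^{\Theta(q^2B)}$ transversals and we have only $q^2$ probes. The proof below uses that a probe with many collisions can already be recognized from a small part of the transversal.

\begin{lemma}\label{lem:sample}
If $\varphi$ is unsatisfiable, then with probability $1-o(1)$ every transversal $\sigma$ satisfies $\|a(\sigma)\|^2\le\Lambda q|\sigma|$, where $\Lambda=O(B\log q)$.
\end{lemma}

\begin{proof}
Let $y_t(\sigma)\in\ZZ_+^{\FF}$ be the part of $a(\sigma)$ that belongs to the $t$th probe. By (H2), $\|y_t(\sigma)\|_1\le2q$. The number of ordered pairs colliding on this probe is
\[
Z_t(\sigma):=\|y_t(\sigma)\|^2-\|y_t(\sigma)\|_1\le4q^2 .
\]
We first show that, with probability $1-o(1)$, every transversal $\tau$ and every $\theta>0$ satisfy
\begin{equation}\label{eq:uniform}
\bigl|\{t:Z_t(\tau)\ge\theta\}\bigr|\le\frac{6q^2\mu(\tau)}\theta+3B|\tau| .
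\end{equation}
It suffices to treat nonempty $\tau$ and integers $\theta\in[4q^2]$. For fixed $\tau$ and $\theta$, the left-hand side is a sum of independent indicators, with mean at most $q^2\mu(\tau)/\theta$. By Fact~\ref{fact:chernoff}, \eqref{eq:uniform} fails with probability at most $2^{-3B|\tau|}$. The total failure probability is at most $4q^2\sum_{j\ge1}n^j2^{-3Bj}\le8/q^2$. By the same fact, with probability $1-o(1)$ each hyperplane contains the points of at most $2q$ probes. Assume both events.

Fix a transversal $\sigma$ and an integer $\theta\ge1$, and let $I:=\{t:Z_t(\sigma)\ge\theta\}$. We claim that
\begin{equation}\label{eq:level}
|I|=O\bigl(Bq|\sigma|/\theta\bigr).
\end{equation}
If $\theta\le128q$, this follows from \eqref{eq:uniform} with $\tau=\sigma$, from \eqref{eq:mu} and from $d\le B$.

Now let $\theta>128q$ and $I\neq\varnothing$. Form $\tau$ by keeping each item of $\sigma$ independently with probability $p:=128q/\theta$. The probes are fixed during this experiment. For $t\in I$, both $\|y_t(\tau)-py_t(\sigma)\|^2$ and $\|y_t(\tau)\|_1$ have expectation at most $2pq=p^2\theta/64$. Hence, with probability at least $1-\frac1{16}-\frac18=\frac{13}{16}$,
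\[
\|y_t(\tau)-py_t(\sigma)\|\le p\sqrt\theta/2\qquad\text{and}\qquad\|y_t(\tau)\|_1\le p^2\theta/8 .
\]
Since $\|y_t(\sigma)\|\ge\sqrt\theta$, these inequalities imply $Z_t(\tau)\ge p^2\theta/8$. We also have $\EE|\tau|=p|\sigma|$ and $\EE\mu(\tau)=p^2\mu(\sigma)$. By Markov's inequality, the three statements
\[
\bigl|\{t\in I:Z_t(\tau)\ge p^2\theta/8\}\bigr|\ge|I|/2,\qquad|\tau|\le4p|\sigma|,\qquad\mu(\tau)\le4p^2\mu(\sigma)
\]
fail with probabilities at most $3/8$, $1/4$ and $1/4$. So some $\tau$ satisfies all three. Applying \eqref{eq:uniform} to this $\tau$, with threshold $p^2\theta/8$, gives
\[
\frac{|I|}2\le\frac{192q^2\mu(\sigma)}\theta+\frac{1536Bq|\sigma|}\theta .
\]
Together with \eqref{eq:mu}, this proves \eqref{eq:level}.

Each item answers at most $2q$ probes. Therefore
\[
\|a(\sigma)\|^2=\sum_t\|y_t(\sigma)\|_1+\sum_{\theta=1}^{4q^2}\bigl|\{t:Z_t(\sigma)\ge\theta\}\bigr|\le2q|\sigma|+O(Bq|\sigma|\log q).\qedhere
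\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
The construction takes time $2^{O(B)}=2^{o(M)}$; in the unlikely event that some $\alpha_v$ is zero, we stop and output empty groups.

If $\varphi$ is satisfiable, let $F$ solve the system of Lemma~\ref{lem:alg}. The restrictions of $F$ to the hyperplanes form a transversal $\sigma$. By (H2), at least $q/2$ of them answer any given probe, and all of these give the same answer. So $\|a(\sigma)\|^2\ge q^2(q/2)^2$.

Suppose that $\varphi$ is unsatisfiable, and let $K:=\load(S)\le q^3$. Order the items of $S$ within each group, and let $\sigma_j$ be the set of items in position $j$. These transversals partition $S$, and $|\sigma_j|\le K/j^2$. By Lemma~\ref{lem:sample},
\[
\|a(S)\|\le\sum_{j\le\sqrt K}\frac{\sqrt{\Lambda qK}}j=O\bigl(\sqrt{\Lambda qK}\log q\bigr).
\]
Part (ii) follows, since $\Lambda\log^2q=O(h^{11}\log^5h)=o(q^\epsilon)$.
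\end{proof}

If negative entries are allowed, a random projection lowers the dimension further.

\begin{corollary}\label{cor:signed}
The algorithm of Theorem~\ref{thm:construction} can also output vectors $a'_e\in\ZZ^{q^2}$ such that the following holds with probability $1-o(1)$. If $\varphi$ is satisfiable, then some transversal $\sigma$ has $\|a'(\sigma)\|^2\ge q^6/8$. Otherwise, every $S$ with $\load(S)\le q^2$ has $\|a'(S)\|^2\le q^{5+2\epsilon}$.
\end{corollary}

\begin{proof}
Put $k:=q^2$ and $a'_e:=\Pi a_e$, where $\Pi$ is a $k\times q^3$ matrix of independent uniform signs. Fix a unit vector $y$. Each coordinate $\xi$ of $\Pi y$ satisfies $\EE\xi^2=1$, $\EE\xi^4\le3$ and $\EE e^{t\xi}\le e^{t^2/2}$. Averaging the last bound over a centered Gaussian $t$ of variance $1/2$ gives $\EE e^{\xi^2/4}\le\sqrt2$. By the inequalities of Chebyshev and Markov,
\[
\Pr\bigl[\|\Pi y\|^2<k/2\bigr]\le8/k,\qquad\Pr\bigl[\|\Pi y\|^2>8Bk\bigr]\le2^{k/2}e^{-2Bk}.
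\]
The first bound settles the satisfiable case. A set of load at most $k$ has at most $k$ items, so there are at most $2^{Bk}$ such sets. By the second bound, with probability $1-o(1)$ all of them satisfy $\|a'(S)\|^2\le8Bk\|a(S)\|^2$. In the unsatisfiable case this is at most $8Bq^{5+\epsilon}\le q^{5+2\epsilon}$, by \eqref{eq:B}.
\end{proof}

\section{Approximability of Binary Quadratic Programming}\label{sec:approx}

We study the following problem:
\begin{align*}
\text{(\PQ)}\qquad&\max\ x^TQx+u^Tx\\
\text{subject to}\qquad&x^TQ_ix\le C_i^2,\quad i\in[m],\\
&x(G)\le1,\quad G\in\cN,\\
&x\in\{0,1\}^n .
\end{align*}
All data are rational, and $m\ge1$ is fixed. The matrix $Q$ is positive semidefinite, $u$ is nonnegative, and each $Q_i$ is positive semidefinite with nonnegative entries. A diagonal $Q_i$ gives an ordinary knapsack constraint. We write $x(G):=\sum_{e\in G}x_e$, and $\cN$ is a family of \emph{groups} $G\subseteq[n]$ such that each item lies in at most two groups. The groups express multiple-choice and matching constraints; the problem in \cite{EN14} has $\cN=\varnothing$.

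We identify a set $S$ with its indicator vector $\bone_S$. A \emph{$\rho$-approximation algorithm} is a randomized polynomial-time algorithm that returns a feasible solution of expected value at least $\OPT/\rho$, where $\OPT$ is the optimal value. The best of $O(\rho)$ runs then has value at least $\OPT/(2\rho)$ with probability at least $0.9$. Hidden constants depend only on $m$, and $r\ge1$ is not assumed to be fixed.

\begin{theorem}\label{thm:cp}
\PQ\ has an $O(r^{1/3})$-approximation algorithm when $Q$ is completely positive of cp-rank at most $r$. The algorithm needs neither $r$ nor a factorization of $Q$.
\end{theorem}

\begin{theorem}\label{thm:psd}
\PQ\ has an $O(r^{1/2})$-approximation algorithm when $Q$ has rank at most $r$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Assume rETH, and fix $0<\epsilon<1/3$. Then \PQ\ has
\begin{itemize}
\item[(i)] no $O(r^{1/3-\epsilon})$-approximation algorithm for matrices $Q$ of cp-rank at most $r$, even if a factorization $Q=UU^T$ with $U\in\{0,1\}^{n\times r}$ is given;
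\item[(ii)] no $O(r^{1/2-\epsilon})$-approximation algorithm for positive semidefinite matrices $Q$ of rank at most $r$.
\end{itemize}
Both statements hold when $u=0$ and the only constraint is a quadratic one of cp-rank at most $r$. They also hold when $u=0$ and the only constraints are given by disjoint groups.
\end{theorem}

Section~\ref{sec:round} presents a rounding procedure shared by the two algorithms. The three theorems are then proved in Sections~\ref{sec:cp}, \ref{sec:psd} and~\ref{sec:hard}.

\subsection{Rounding a System of Fractional Solutions}\label{sec:round}

We begin with some simplifications. Delete every item that is infeasible by itself. A constraint with $C_i=0$ then has $Q_i=0$, so after scaling we may take $C_i=1$ for all $i$. Add the group $\{e\}$ for each item $e$. Now every item lies in at least one and at most three groups. The two terms of the objective are nonnegative, so at the loss of a factor two we may maximize them separately.

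Call an item $e$ \emph{big} if $(Q_i)_{ee}>1/4$ for some $i$. A feasible set has fewer than $4m$ big items. The square root of either term of the objective is subadditive on disjoint sets. Hence either the best single item or the best solution without big items is within a factor $(4m+1)^2$ of optimal. We may therefore assume that there are no big items.

Write $\|x\|_{Q_i}:=(x^TQ_ix)^{1/2}$. This is a seminorm, and it is monotone on $\RR_+^n$. Let $\diag(Q_i)$ be the vector of diagonal entries. Following \cite{KPRS22}, define
\[
\cP:=\bigl\{x\in\RR_+^n:\ \|x\|_{Q_i}\le1,\ \diag(Q_i)^Tx\le1\ \ (i\in[m]),\quad x(G)\le1\ \ (G\in\cN)\bigr\}.
\]
This subset of $[0,1]^n$ is convex and down-closed, and it contains all feasible solutions.

\begin{definition}
A \emph{block system} is a finite family of pairs $(z_\beta,p_\beta)\in(0,1]\times\cP$ such that
\[
\sum_\beta z_\beta p_\beta\in\cP\qquad\text{and}\qquad\sum_\beta z_\beta\|p_\beta\|_{Q_i}^2\le1\quad\text{for all }i\in[m].
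\]
The \emph{value} of a block system $\cB$ is $\val(\cB):=\sum_\beta z_\beta\,p_\beta^TQp_\beta$.
\end{definition}

For example, $\{(1,p)\}$ is a block system for every $p\in\cP$. Put $c:=1/(50m)$.

\begin{lemma}\label{lem:round}
Given a block system $\cB$, one can sample in polynomial time a feasible set $S$ such that
\begin{itemize}
\item[(i)] $\EE\bone_S\ge\frac{c^2}2\sum_\beta z_\beta p_\beta$ coordinatewise;
\item[(ii)] if $Q$ has nonnegative entries, then $\EE[\bone_S^TQ\bone_S]\ge\frac{c^3}4\val(\cB)$.
\end{itemize}
\end{lemma}

\begin{proof}
Activate each block $\beta$ independently with probability $cz_\beta$. If $\beta$ is active, let $T_\beta$ contain each item $e$ independently with probability $c\,p_\beta(e)$. Otherwise let $T_\beta$ be empty. Put $\xi:=\sum_\beta\bone_{T_\beta}$. If $\|\xi\|_{Q_i}>1$ for some $i$, let all sets $S_\beta$ be empty. Otherwise let
\[
S_\beta:=\{e\in T_\beta:\ \xi(G)=1\text{ for every group }G\ni e\}.
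\]
The sets $S_\beta$ are disjoint, and their union $S$ is feasible.

Condition on the event that $\beta$ is active and $e\in T_\beta$. Write $\xi=\bone_{\{e\}}+\xi'+\xi''$, where $\xi'$ comes from the other items of $T_\beta$ and $\xi''$ from the other blocks. A set $T$ sampled independently with probabilities $cp$ satisfies
\[
\EE\|\bone_T\|_{Q_i}^2\le c^2\|p\|_{Q_i}^2+c\diag(Q_i)^Tp .
\]
Hence $\EE\|\xi'\|_{Q_i}^2\le c^2+c$. Since the blocks are independent, the definition of a block system gives
\[
\EE\|\xi''\|_{Q_i}^2\le\|\EE\xi''\|_{Q_i}^2+\sum_{\gamma\ne\beta}\EE\|\bone_{T_\gamma}\|_{Q_i}^2\le c^4+c^3+c^2 .
\]
It follows that $\EE\|\xi'+\xi''\|_{Q_i}^2\le4c$. As $\|\bone_{\{e\}}\|_{Q_i}\le1/2$, the event $\|\xi\|_{Q_i}>1$ has probability at most $16c$. For each of the at most three groups $G\ni e$, we have $\EE(\xi'+\xi'')(G)\le c+c^2\le2c$. Altogether, $e\notin S_\beta$ with probability at most $(16m+6)c\le1/2$. We conclude that
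\begin{equation}\label{eq:marginal}
\EE[\bone_{S_\beta}\mid\beta\text{ is active}]\ge\tfrac c2\,p_\beta .
\end{equation}

This implies (i). For (ii), nonnegativity gives $\bone_S^TQ\bone_S\ge\sum_\beta\bone_{S_\beta}^TQ\bone_{S_\beta}$. The quadratic form is convex and monotone on $\RR_+^n$. By Jensen's inequality and \eqref{eq:marginal}, the term of $\beta$ has expectation at least $cz_\beta(c/2)^2\,p_\beta^TQp_\beta$.
\end{proof}

Given $w\in\RR_+^n$, we can approximately maximize $w^Tp$ over $\cP$ and apply part (i) to $\{(1,p)\}$. This gives a constant ratio for linear objectives, as in \cite{KPRS22}. In particular, we may assume from now on that $u=0$.

\subsection{Completely Positive Objective and Convex Programming-based Method}\label{sec:cp}

Our relaxation describes a fractional solution $x$ and, for each item $e$, a fractional solution conditioned on choosing $e$. We shall see that if none of these has a large value, then a good block system can be assembled from pieces of the conditional solutions.

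Delete the items with $Q_{ff}=0$, whose rows in $Q$ are zero. Replace each remaining item $f$ by several copies, one for each power of two $\delta$ with $Q_{ff}\le\delta<2\sum_eQ_{ef}$ (negative exponents are allowed). We call $\delta$ the \emph{label} of the copy. Copies inherit the rows, columns and groups of their item, so a feasible set contains at most one copy of each item. The new instance has polynomial size, the same optimal value and the same cp-rank.

From now on we work with this instance, and $\delta_f$ is the label of item $f$. By choosing the right copies, we obtain an optimal solution $S^*$ with
\begin{equation}\label{eq:labels}
\delta_f/2<\sum_{e\in S^*}Q_{ef}\le\delta_f\qquad\text{for all }f\in S^* .
\end{equation}

Put $\lambda_{ef}:=Q_{ef}/\delta_f$. The variables of our program are a vector $x$ and a symmetric matrix $Y$ with rows $Y_e$. For $0<\lambda\le1$, let $Y_e^\lambda$ be obtained from $Y_e$ by setting to zero the entries $f$ with $\lambda_{ef}<\lambda$. With the convention $0/0=0$, the program is
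\begin{align}
\text{(CP)}\qquad&\max\ \sum_{e,f}Q_{ef}Y_{ef}-\frac14\sum_f\delta_fx_f\notag\\
\text{subject to}\qquad&x\in\cP,\qquad Y_e\in x_e\cP\quad\text{for all }e,\label{cp1}\\
&Y_{ef}=0\quad\text{if }\lambda_{ef}>1,\label{cp2}\\
&\sum_e\lambda_{ef}Y_{ef}\le x_f\quad\text{for all }f,\label{cp3}\\
&\sum_e\int_0^1\frac{\|Y_e^\lambda\|_{Q_i}^2}{x_e}\,d\lambda\le1\quad\text{for all }i\in[m].\label{cp4}
\end{align}
For each $e$, the numbers $\lambda_{ef}$ divide $(0,1]$ into at most $n+1$ intervals on which $Y_e^\lambda$ is constant. So the integrals are finite sums, and (CP) is a convex program of polynomial size.

\begin{lemma}\label{lem:relax}
In polynomial time one can find a feasible solution of (CP) such that $W:=\sum_{e,f}Q_{ef}Y_{ef}$ satisfies $W\ge\OPT/4$ and $\sum_f\delta_fx_f\le4W$.
\end{lemma}

\begin{proof}
Consider $x=\bone_{S^*}$ and $Y=xx^T$. By \eqref{eq:labels}, $\sum_{e\in S^*}\lambda_{ef}\le1$ for all $f\in S^*$. Hence \eqref{cp1}--\eqref{cp3} hold, and the left-hand side of \eqref{cp4} equals
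\[
\sum_{f,f'\in S^*}(Q_i)_{ff'}\sum_{e\in S^*}\min\{\lambda_{ef},\lambda_{ef'}\}\le\sum_{f,f'\in S^*}(Q_i)_{ff'}\le1 .
\]
Again by \eqref{eq:labels}, $\sum_f\delta_fx_f\le2\,\OPT$. So the optimum of (CP) is at least $\OPT/2$.

Eliminate the variables fixed by \eqref{cp2}. The feasible region is then bounded and contains an explicit ball whose radius has polynomial bit length: take all $x_e$ small and all remaining $Y_{ef}$ much smaller. The ellipsoid method \cite{GLS88} therefore finds a feasible point with additive error at most $\max_eQ_{ee}/4\le\OPT/4$. Its objective value is at least $\OPT/4$, which gives both inequalities.
\end{proof}

Fix this solution. We ignore the items with $x_e=0$, whose rows in $Y$ are zero. Define $\cB^*$ to have one block for each item $e$ and each of its intervals $J\subseteq(0,1]$, namely
\[
\bigl(x_e|J|,\ Y_e^\lambda/x_e\bigr),\qquad\text{where }\lambda\in J .
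\]
This is a block system. Indeed, $Y_e^\lambda/x_e\in\cP$ by \eqref{cp1}. By \eqref{cp2} and \eqref{cp3}, coordinate $f$ of $\sum_\beta z_\beta p_\beta$ is $\sum_e\lambda_{ef}Y_{ef}\le x_f$. The last requirement is \eqref{cp4}. The complete method is given in Algorithm~\ref{alg}.

\begin{algorithm}[!htb]
\caption{\textsc{Pack-Quad-Approx}$(Q,\{Q_i\}_{i\in[m]},\cN)$}\label{alg}
\begin{algorithmic}[1]
\Require An instance simplified as in Section~\ref{sec:round}, with $Q$ completely positive
\Ensure A feasible set of expected value $\Omega(\OPT/r^{1/3})$, where $r$ is the cp-rank of $Q$
\State Replace the items by their labelled copies
\State Compute a solution $(x,Y)$ of (CP) as in Lemma~\ref{lem:relax}
\State Form the block systems $\{(1,x)\}$, $\{(1,Y_e/x_e)\}$ for each $e$ with $x_e>0$, and $\cB^*$\label{step:systems}
\State Round the system of largest value to a set $S$ by Lemma~\ref{lem:round}
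\State \Return the original items that have a copy in $S$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:third}
If $Q$ has cp-rank at most $r$, then one of the systems in step~\ref{step:systems} has value at least $W/(16r^{1/3})$.
\end{lemma}

\begin{proof}
We may assume $W>0$. Put $R:=r^{1/3}$, and write $Q_{ef}=a_e^Ta_f$ with vectors $a_e=(a_{ej})_{j\in[r]}\in\RR_+^r$. Define
\[
y_e:=\frac1{x_e}\sum_fY_{ef}\,a_f,\qquad V:=\max\Bigl\{\Bigl\|\sum_fx_fa_f\Bigr\|^2,\ \max_e\|y_e\|^2\Bigr\}.
\]
Thus $V$ is the largest value among the systems other than $\cB^*$.

Give each triple $(e,f,j)$ the \emph{mass} $Y_{ef}a_{ej}a_{fj}$. The mass is symmetric in $e$ and $f$, and the total mass is $W$. For fixed $(f,j)$, the sum over $e$ is $x_fa_{fj}y_{fj}$. Call the pair $(f,j)$ \emph{heavy} if
\[
a_{fj}y_{fj}\ge\delta_f/R,
\]
and \emph{light} otherwise. Let $W_0$ be the sum of $x_fa_{fj}y_{fj}$ over the light pairs.

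\emph{Case I: $W_0\ge W/4$.} Since the vectors are nonnegative,
\[
\sum_fx_f\|a_f\|_1=\Bigl\|\sum_fx_fa_f\Bigr\|_1\le\sqrt{rV}.
\]
We use the definition of a light pair, then H\"older's inequality twice, and then Lemma~\ref{lem:relax}:
\begin{align*}
W_0&\le\sum_fx_f\Bigl(\frac{\delta_f}R\Bigr)^{1/3}\sum_j(a_{fj}y_{fj})^{2/3}
\le\Bigl(\frac VR\Bigr)^{1/3}\sum_fx_f\,\delta_f^{1/3}\|a_f\|_1^{2/3}\\
&\le\Bigl(\frac VR\Bigr)^{1/3}\Bigl(\sum_fx_f\delta_f\Bigr)^{1/3}\Bigl(\sum_fx_f\|a_f\|_1\Bigr)^{2/3}
\le\bigl(4WR^2V^2\bigr)^{1/3}.
\end{align*}
Hence $W^3/64\le4WR^2V^2$, that is, $V\ge W/(16R)$.

\emph{Case II: $W_0<W/4$.} The triples for which both $(e,j)$ and $(f,j)$ are heavy have total mass at least $W/2$. Call such a triple \emph{good} if its mass is positive and $y_{fj}\le y_{ej}$. By symmetry, the good triples have total mass at least $W/4$. Define
\[
y'_{ej}:=\frac1{x_e}\sum_{f:\,(e,f,j)\text{ good}}Y_{ef}\,a_{fj},
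\qquad\text{so that}\qquad\sum_{e,j}x_ea_{ej}y'_{ej}\ge\frac W4 .
\]
For a good triple, \eqref{cp2} and the heaviness of $(f,j)$ give
\[
1\ge\lambda_{ef}\ge\frac{a_{ej}a_{fj}}{\delta_f}\ge\frac{a_{ej}}{Ry_{fj}}\ge\frac{a_{ej}}{Ry_{ej}} .
\]
The last expression does not depend on $f$. So if $y'_{ej}>0$, then the interval $(0,a_{ej}/(Ry_{ej})]$ lies in $(0,1]$, and for each $\lambda$ in it the $j$th coordinate of $\frac1{x_e}\sum_fY^\lambda_{ef}\,a_f$ is at least $y'_{ej}$. Summing over the pairs with $y'_{ej}>0$ and using the Cauchy--Schwarz inequality, we obtain
\begin{align*}
\val(\cB^*)&=\sum_ex_e\int_0^1\Bigl\|\frac1{x_e}\sum_fY^\lambda_{ef}\,a_f\Bigr\|^2d\lambda
\ \ge\ \frac1R\sum_{e,j}x_ea_{ej}\frac{(y'_{ej})^2}{y_{ej}}\\
&\ge\frac{\bigl(\sum_{e,j}x_ea_{ej}y'_{ej}\bigr)^2}{R\sum_{e,j}x_ea_{ej}y_{ej}}
\ \ge\ \frac{(W/4)^2}{RW}=\frac W{16R}.\qedhere
\end{align*}
\end{proof}

By Lemmas~\ref{lem:round}, \ref{lem:relax} and~\ref{lem:third}, Algorithm~\ref{alg} runs in polynomial time and returns a feasible set of expected value at least $c^3\,\OPT/(256r^{1/3})$. This proves Theorem~\ref{thm:cp}.

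\subsection{Positive Semidefinite Objective and Projection-based Method}\label{sec:psd}

\begin{proof}[Proof of Theorem~\ref{thm:psd}]
Gaussian elimination writes $Q$ as a sum of at most $r$ terms $d_j\ell_j\ell_j^T$, with rational numbers $d_j>0$ and rational vectors $\ell_j$. Replacing each $\sqrt{d_j}$ by a rational within a factor two changes every objective value by a factor of at most four. So we may assume that $Q_{ef}=a_e^Ta_f$ for known rational vectors $a_e\in\RR^r$.

For a nonzero $\theta\in\RR^r$, define the weights $w_\theta(e):=\max\{\theta^Ta_e,0\}/\|\theta\|$. Let $S^*$ be optimal. The algorithm for linear objectives, which does not need the common factor $1/\|\theta\|$, finds a feasible set $S$ with $\EE w_\theta(S)=\Omega(w_\theta(S^*))$. After discarding the items of weight zero, we have $\|a(S)\|\ge w_\theta(S)$.

We run this procedure for a uniformly random $\theta\in\{-1,1\}^r$ and for every nonzero $\theta=a_e$, and return the best set. Assume $\OPT>0$, and put $L:=\sum_{e\in S^*}\|a_e\|$. For the random direction, Khintchine's inequality $\EE|\theta^Ta|\ge\|a\|/\sqrt3$ and symmetry give $\EE w_\theta(S^*)\ge L/(2\sqrt{3r})$. On the other hand, $\sum_{e\in S^*}a_e^Ta(S^*)=\OPT$, so some $\theta=a_e$ has $w_\theta(S^*)\ge\OPT/L$.

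The product of the two bounds is $\Omega(\OPT/\sqrt r)$. Hence the output satisfies $\EE\|a(S)\|^2\ge(\EE\|a(S)\|)^2=\Omega(\OPT/\sqrt r)$.
\end{proof}

\subsection{Optimality of the Exponents}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Theorem~\ref{thm:construction}, with $\epsilon/2$ in place of $\epsilon$, to a formula with $M$ clauses. Impose the single constraint
\[
\load(x)=\sum_{v=1}^{q^2}x(N_v)^2\le q^2,
\]
whose matrix has cp-rank at most $q^2$. Alternatively, impose $x(N_v)\le1$ for all $v$. In both versions, all transversals are feasible and all feasible sets have load at most $q^2$.

For (i), let $Q$ be the Gram matrix of the vectors $a_e$, and let $r:=q^3$. With probability $1-o(1)$, the optimum is at least $q^4/4$ if the formula is satisfiable, and at most $q^{3+\epsilon/2}$ otherwise. The gap $q^{1-\epsilon/2}/4$ grows faster than $r^{1/3-\epsilon}=q^{1-3\epsilon}$.

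For (ii), use the vectors $a'_e$ of Corollary~\ref{cor:signed}, and let $r:=q^2$. The gap is at least $q^{1-\epsilon}/8$, which grows faster than $r^{1/2-\epsilon}=q^{1-2\epsilon}$.

In either case, $O(r)$ runs of the supposed algorithm would decide satisfiability with bounded error. The instance has size $2^{o(M)}$, so the total time would be $2^{o(M)}$. This contradicts rETH.
\end{proof}

\begin{remark}
Pad the instance with zero vectors until it has $2^B$ items, where $B$ is as in \eqref{eq:B}. Then $r\le(\log n)^{O(1/\epsilon)}$, so the lower bounds already hold for polylogarithmic rank. They concern ratios expressed in terms of $r$, and do not give hardness within a power of $n$.
\end{remark}

\section{Applications}

\subsection{Nonlinear Bipartite Matching}

In the Euclidean maximization problem of Berstein and Onn \cite{BO08}, each edge $e$ of a complete bipartite graph $K_{n,n}$ carries a vector $a_e\in\ZZ_+^r$, and $r$ is part of the input. The goal is a perfect matching $S$ that maximizes $\|a(S)\|$.

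\begin{theorem}\label{thm:match}
This problem has an $O(r^{1/6})$-approximation algorithm. Under rETH, it has no $O(r^{1/6-\epsilon})$-approximation algorithm for any fixed $0<\epsilon<1/6$.
\end{theorem}

\begin{proof}
Take the edges as items and the edges at each vertex as a group, with $m=1$ and $Q_1=0$. By Theorem~\ref{thm:cp} and repetition, with probability at least $0.9$ we find a matching whose squared norm is within $O(r^{1/3})$ of optimal. Completing it to a perfect matching does not decrease the norm.

For the lower bound, take an instance from Theorem~\ref{thm:hard}(i) with disjoint groups. Create a left vertex for each group and a right vertex for each item, and add dummy vertices to balance the sides. The edge between an item $e$ and its group carries $a_e$, and all other edges carry zero. The vector sums of perfect matchings are exactly those of transversals. A ratio $O(r^{1/6-\epsilon})$ for the norm would thus give a ratio $O(r^{1/3-2\epsilon})$ for \PQ.
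\end{proof}

\subsection{Quadratic Covering Problems}

The covering counterpart of \PQ, also introduced in \cite{EN14}, asks to minimize $x^TQ_0x$ subject to $x^TQx\ge C^2$ and $x\in\{0,1\}^n$. Here the matrix of Section~\ref{sec:construction} appears in the constraint.

\begin{theorem}\label{thm:cover}
Assume rETH, and fix $0<\epsilon<1/3$. No randomized polynomial-time algorithm finds, with probability at least $2/3$, a solution within a factor $O(r^{1/3-\epsilon})$ of optimal for every feasible instance in which $Q_0$ and $Q$ have cp-rank at most $r$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:construction}, put $r:=q^3$, and minimize $\load(S)$ subject to $\|a(S)\|^2\ge q^4/4$. With probability $1-o(1)$, the following holds. If the formula is satisfiable, the optimum is at most $q^2$. Otherwise, every feasible set has load at least $q^{3-\epsilon}/4$. The gap $q^{1-\epsilon}/4$ grows faster than $r^{1/3-\epsilon}$, so such an algorithm would decide satisfiability in time $2^{o(M)}$.
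\end{proof}

\section{Conclusion}

Under rETH, the best approximation ratio for binary quadratic packing has exponent $1/3$ in the cp-rank of the objective and exponent $1/2$ in its ordinary rank. Complete positivity therefore makes the problem polynomially easier to approximate, and an algorithm can benefit from it without finding a factorization.

Three questions remain open. First, our lower bounds rely on a constraint that limits the number of items taken from one group. They do not cover a single linear knapsack constraint, where the exponents may be smaller. Second, for positive semidefinite objectives of rank $r$ with nonnegative entries, our results only place the optimal exponent between $1/3$ and $1/2$. Third, we do not know whether the bound of Theorem~\ref{thm:cover} is tight.

\end{document}
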